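\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mH}{\mathbb{H}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\mT}{\mathbb{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\whF}{\widehat{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\cat}{\mathrm{cat}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{The equivariant LS-category of actions with orbifold quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
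We prove that the equivariant LS-category of a proper polar action is equal to that of its generalized Weyl group acting on a section. More generally, if the orbit space of a proper isometric action is a Riemannian orbifold, then it determines the category. Both statements fail for copolarity one: we construct a closed $8$-manifold on which $SO(3)$ and $O(3)$ have the same orbits but different equivariant categories.
\end{abstract}
\maketitle

\section{Introduction}

The equivariant Lusternik-Schnirelmann category $\cat_G(M)$ (see Definition~\ref{def:cat}) bounds from below the number of critical orbits of an invariant function on a closed $G$-manifold. Its theory was developed by Marzantowicz \cite{marzantowicz} for compact groups, and by Ayala, Lasheras and Quintero \cite{ayala} for proper actions.

Hurder and T\"oben \cite{HT} considered a proper polar action with section $\Sigma$ and generalized Weyl group $W$. By extending $W$-homotopies of $\Sigma$ to $M$ they proved
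\begin{equation}\label{eq:HT}
\cat_G(M)\leq\cat_W(\Sigma),
\end{equation}
and used this to compute the category of the conjugation action of $SU(n)$.

Angel, Colman, Grant and Oprea \cite{ACGO} later showed that the equivariant category of compact group actions is a Morita invariant, which makes it an invariant of orbifolds; see also \cite{AC}. Morita equivalences preserve isotropy groups, so this does not compare the two sides of (\ref{eq:HT}) when there are singular orbits. To our knowledge (\ref{eq:HT}) has remained the best general comparison.

In this paper we show that for every proper polar action
$$
\cat_G(M)=\cat_W(\Sigma).
$$
The difficulty is that a $G$-homotopy need not preserve $\Sigma$, and when it passes through a singular orbit there is in general no continuous way of moving it back by elements of $G$. Our argument does not need a section. It applies to every proper isometric action whose orbit space is a Riemannian orbifold, and identifies $\cat_G(M)$ with the $O(q)$-category of the orthonormal coframe bundle of $M/G$, where $q=\dim M/G$. For such actions even the upper bound appears to be new. One then expects that $\cat_G(M)$ is always determined by the metric space $M/G$, or at least that equality holds for the generalized sections of Gorodski, Olmos and Tojeiro \cite{GOT}. We disprove both statements, with an action of copolarity one.

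Section~\ref{sec:def} describes the category in terms of deformations of the orbit space. Section~\ref{sec:polar} reviews infinitesimally polar actions and proves the lemma on walls that underlies the reverse of (\ref{eq:HT}). Section~\ref{sec:coframes} introduces two spaces of coframes, one for each inequality. The main result, Theorem~\ref{thm:main}, is proved in section~\ref{sec:cat}. In section~\ref{sec:examples} we derive lower bounds for polar actions and construct the counterexample.

\section{Deformations of the orbit space}\label{sec:def}

Let a Lie group $G$ act properly on a manifold $M$, with orbit map $\pi:M\to X=M/G$, and put $I=[0,1]$. By a $G$-\emph{homotopy} of an invariant open set $U$ we mean a continuous equivariant map $\Phi:U\times I\to M$ such that $\Phi_0$ is the inclusion. Equivariance gives $G_x\subset G_{\Phi_t(x)}$ for all $t$.

\begin{dfn}\label{def:cat}
The set $U$ is $G$-\emph{categorical} if it has a $G$-homotopy for which $\Phi_1(U)$ lies in one orbit. The \emph{equivariant category} $\cat_G(M)$ is the smallest cardinality of a cover by $G$-categorical sets, or $\infty$ if there is no finite one.
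\end{dfn}

\begin{dfn}
A \emph{deformation} of an open set $O\subset X$ is a homotopy $h:O\times I\to X$ starting at the inclusion. It \emph{lifts to} $M$ if it is induced by a $G$-homotopy of $\pi^{-1}(O)$.
\end{dfn}

Thus $\pi^{-1}(O)$ is categorical exactly when $O$ has a deformation which lifts to $M$ and ends in a constant map. Two actions with the same orbit space therefore have the same category if the same deformations lift to both.

We will need a form of the covering homotopy theorem with control on the tracks. Let $p:E\to Y$ be an equivariant map of $\Lambda$-spaces, and $\pi:Y\to X$ an invariant map. Suppose that $X$ is covered by open sets $X_\alpha$, and that over each $\pi^{-1}(X_\alpha)$ the map $p$ is given as a bundle associated with a finite covering, whose parallel transport commutes with $\Lambda$. These flat structures need not agree on overlaps. We call a path in $E$ \emph{piecewise parallel} if it is a finite concatenation of paths, each parallel for one of them.

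\begin{lem}\label{lem:lift}
Every $\Lambda$-homotopy $\Phi$ of $\pi^{-1}(O)$ in $Y$ which covers a deformation $h$ of $O$ lifts to a $\Lambda$-homotopy of $p^{-1}\pi^{-1}(O)$ in $E$ with piecewise parallel tracks.
\end{lem}

\begin{proof}
Choose a locally finite open cover $O_1,O_2,\ldots$ of $O$ and integers $n_i$ such that $h$ maps each set $\overline{O}_i\times[(l-1)/n_i,l/n_i]$ into some $X_\alpha$. Let $\sigma_i$ be the sum of the first $i$ members of a subordinate partition of unity, with $\sigma_0=0$. List the functions
$$
\max\big(\sigma_{i-1},\min(l/n_i,\sigma_i)\big),\qquad i\geq1,\quad 1\leq l\leq n_i,
$$
in lexicographic order as $\tau_1,\tau_2,\ldots$, and put $\tau_0=0$. The sequence is nondecreasing, and locally it is eventually equal to $1$. The closure $D_j\subset O\times I$ of $\{\tau_{j-1}(o)<t<\tau_j(o)\}$ is mapped by $h$ into a single $X_\alpha$. If the lift has been defined over the closed set $\{t\leq\tau_{j-1}(o)\}$, extend it over $D_j$ by parallel transport in the corresponding flat structure, starting at time $\tau_{j-1}(o)$. The extension is continuous and equivariant, and the process is locally finite.
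\end{proof}

\section{Infinitesimally polar actions}\label{sec:polar}

From now on $M$ is a connected complete Riemannian manifold, $G$ acts properly by isometries, and $q$ is the cohomogeneity. The group $G$ may be noncompact or disconnected. An orbit is \emph{singular} if its dimension is not maximal.

\begin{dfn}
The action is \emph{polar} if it has a \emph{section}, a connected complete isometrically immersed submanifold $i:\Sigma\to M$ which meets all orbits and is orthogonal to them. As usual, $i$ is assumed not to factor through a nontrivial covering. The \emph{generalized Weyl group} is $W=N_G(\Sigma)/Z_G(\Sigma)$. The action is \emph{infinitesimally polar} if all its slice representations are polar.
\end{dfn}

A polar action is infinitesimally polar, $W$ is discrete and acts properly on $\Sigma$, and $i$ induces an isometry $\Sigma/W\to X$ \cite[Proposition 1.3]{GZ}.

\begin{thm}[Lytchak--Thorbergsson {\cite[Theorem 1.1]{LT}}]\label{thm:LT}
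The action is infinitesimally polar if and only if the metric space $X$ is a Riemannian orbifold.
\end{thm}

\begin{ex}
Actions of cohomogeneity at most two, actions without singular orbits, and variationally complete actions are infinitesimally polar \cite{LT}. They need not be polar.
\end{ex}

We assume until the end of section~\ref{sec:cat} that the action is infinitesimally polar, and recall the charts from the proof of Theorem~\ref{thm:LT}. Given $x\in M$, let $K=G_x$, let $V$ be the normal space of $Gx$ at $x$, and let $V_\epsilon$ be a small ball in $V$. The normal exponential map identifies
$$
T=G\times_KV_\epsilon
$$
with a neighborhood of $Gx$, which we call a \emph{tube centered at} $x$. Choose a section $\fa\subset V$ of the slice representation, with normalizer $N\subset K$ and finite Weyl group $\Gamma$, and put $B=\fa\cap V_\epsilon$. If $\fm$ is a $K$-invariant complement of $\fk$ in the Lie algebra of $G$, then for $b\in B$ we have $T_bM=\fm\cdot b\oplus V$. The spaces
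$$
\cV_b=\fm\cdot b\oplus\fa^\perp
$$
form a smooth $N$-invariant bundle over $B$. The space $\cV_b$ contains $T_b(Gb)$, with equality at principal points. Give $T_bB=\fa$ the inner product of $T_bM/\cV_b$. Then $B\to B/\Gamma\subset X$ is a Riemannian orbifold chart.

A \emph{change of charts} is a local isometry between charts which commutes with the projections to $X$. Two chart points over the same point of $X$ are related by a change of charts. The changes of charts from a connected open subset of $B$ into $B$ are the restrictions of elements of $\Gamma$. The metric of $X$ determines the orbifold atlas up to changes of charts \cite[Section 2.1]{lange}.

Let $\cF(B)$ be the bundle of linear isometries $T_bB\to\mR^q$. The group $\Gamma$ acts freely on it, and the quotients $\cF(B)/\Gamma$ glue to a manifold $\cF$, the \emph{orthonormal coframe bundle} of $X$. The group $O(q)$ acts on $\cF$ by composition, with orbit space $X$. This action depends only on the metric space $X$.

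The next fact is obtained in \cite{HT} from Kostant's convexity theorem. We include a direct proof.

\begin{lem}\label{lem:fix}
The fixed subspaces $\fa^\Gamma$ and $V^K$ are equal.
\end{lem}

\begin{proof}
A vector fixed by $K$ is an orbit, so it lies in $\fa$. Conversely let $v\in\fa^\Gamma$, so that $Kv\cap\fa=\Gamma v=\{v\}$. For principal $w\in\fa$, a critical point of $\langle\cdot,w\rangle$ on $Kv$ is orthogonal to $\fk w=\fa^\perp$, and hence equals $v$. So $\langle kv,w\rangle=\langle v,w\rangle$ for all $k\in K$. Letting $w$ tend to $v$ gives $kv=v$.
\end{proof}

We will also use the classical reduction of the principal isotropy group; see \cite{GS}, and \cite[Section 2 and Theorem 3.1]{magata} for proper actions.

\begin{thm}[Reduction to the core]\label{thm:core}
Let $H$ be the isotropy group of a principal point, and $M_c$ the component of $M^H$ through that point. Then $G_c=N_G(M_c)/H$ acts properly on $M_c$ with trivial principal isotropy, and the inclusion induces an isometry $M_c/G_c\to X$.
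\end{thm}

Suppose for the rest of this section that the principal isotropy group is trivial. The same is then true for the slice representations, and $\Gamma=N$. We recall the standard structure of the polar representation of the identity component $K^0$ \cite{dadok,PT}. Its Weyl group $\Gamma^0=\Gamma\cap K^0$ is generated by the reflections $r_j$ in the walls $C_j$ of a closed chamber $C\subset\fa$. Each orbit $K^0v$ meets $C$ in one point $|v|$, and this identifies $V/K^0$ with $C$. The isotropy group in $K^0$ is constant on each open face of $C$. It is trivial on the interior, and its dimension increases strictly on passing to a smaller face. For an open face $A$, the set $K^0A$ is a submanifold with
\begin{equation}\label{eq:codim}
\operatorname{codim}_V K^0A=\operatorname{codim}_{\fa}A+\dim K_v,\qquad v\in A.
\end{equation}
In particular the singular strata have codimension at least two.

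Let $S_j$ be the isotropy group in $K^0$ of the open wall $C_j^\circ$, and $d_j\geq1$ its dimension. It acts transitively on the normal $d_j$-sphere of $K^0C_j^\circ$. The action is also free, because the principal isotropy is trivial. In particular $S_j$ is connected.

If $\Gamma_C$ is the stabilizer of $C$ in $\Gamma$, then $K=K^0\rtimes\Gamma_C$ and $\Gamma=\Gamma^0\rtimes\Gamma_C$. The projection $\chi:K\to\Gamma_C$ satisfies $|kv|=\chi(k)|v|$.

\begin{lem}[Wall Lemma]\label{lem:wall}
If $v\in V$ is fixed by a $K^0$-conjugate of $S_j$, then $|v|\in C_j$.
\end{lem}

\begin{proof}
We may assume that $S_j$ itself fixes $v$. Put $d=d_j$, and suppose that $v$ lies outside the closed set $R=K^0C_j$. By (\ref{eq:codim}), $R$ is the union of the submanifold $K^0C_j^\circ$ of codimension $d+1$ and finitely many submanifolds of codimension at least $d+3$.

Take a small normal disc to $R$ at a point of $C_j^\circ$, and a point $w$ on its boundary. The map $s\mapsto sw$ is a diffeomorphism from $S_j$ onto the boundary sphere. The open set $V\setminus R=K^0(C\setminus C_j)$ is connected and invariant. Moving $w$ to $v$ within it contracts the boundary sphere in $V\setminus R$.

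Together with the disc, this gives a smooth map $\mS^{d+1}\to V$ which meets $R$ exactly once, transversally and in the top stratum. Extend it to a map $D^{d+2}\to V$ transverse to all strata of $R$. The extension misses the lower strata. The preimage of $R$ is then a compact $1$-manifold with a single boundary point, which is impossible.
\end{proof}

\begin{rem}
The hypothesis on the principal isotropy is needed. In the adjoint representation of $SU(3)$ the isotropy groups of the two walls are conjugate. Gorodski and Lytchak \cite{GL} classified the polar representations of connected groups with trivial principal isotropy, and found that their chambers have only right angles. Lemma~\ref{lem:wall} reflects this fact, but we do not use the classification.
\end{rem}

\section{Coframes and folds}\label{sec:coframes}

We introduce two spaces which map both to $M$ and to $\cF$. The first is a bundle over $\cF$, and the second is a bundle over $M$.

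\begin{dfn}
Let $\whF\subset\Hom(TM,\mR^q)$ be the closure of the set of maps $u\circ d\pi_y$, where $y$ is a principal point and $u$ is an orthonormal coframe of $X$ at $\pi(y)$.
\end{dfn}

This is the coframe bundle of the Grassmann blow-up used in \cite{HT}, which Lytchak \cite{lytchak} extended to the infinitesimally polar case. The group $G\times O(q)$ acts on $\whF$, and the foot point map $\whF\to M$ is proper. For $\beta\in\cF(B)$ at $b$, let $\widetilde\beta:T_bM\to\mR^q$ be the extension of $\beta$ which vanishes on $\cV_b$.

\begin{prop}\label{prop:F}
For each tube $T$, the map $[g,\beta]\mapsto\widetilde\beta\circ dg^{-1}$ is a homeomorphism $G\times_N\cF(B)\to\whF|_T$.
\end{prop}

\begin{proof}
As a map to $\Hom(TM,\mR^q)|_T$ it is continuous and proper. The principal points are dense in $B$, and over them it produces exactly the maps $u\circ d\pi$. So its image is $\whF|_T$. Suppose that $g$ carries $\widetilde\beta$ at $b$ to $\widetilde\beta'$ at $b'$. Then $gb=b'$, so $g\in K$, and $g\cV_b=\cV_{b'}$. Intersecting with $V$ gives $g\fa^\perp=\fa^\perp$. Hence $g\in N$ and $g\beta=\beta'$, which proves injectivity.
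\end{proof}

In particular, the fiber of $\whF\to M$ over $x$ is a single orbit of $G_x\times O(q)$. The maps $[g,\beta]\mapsto\Gamma\beta$ for different tubes agree over principal points, so they define a map
$$
\whF\to\cF,\qquad\phi\mapsto\bar\phi,
$$
which is $G$-invariant and $O(q)$-equivariant. Over a tube it is a bundle associated with the covering $\cF(B)\to\cF(B)/\Gamma$. Its parallel paths are the paths $[g,\beta_t]$ with $g$ constant.

For the second construction we assume that the principal isotropy is trivial. A smooth local section of $G\to G/K$ writes the points of an open subset of $T$ uniquely as $gv$, with $g$ in the image of the section and $v\in V_\epsilon$. This defines a map $gv\mapsto|v|\in B$.

\begin{dfn}
A \emph{fold} is a map from an open subset of $M$ to a chart which is locally of this form, followed by a change of charts.
\end{dfn}

A fold is a continuous local lift of $\pi$. Off the singular set it is a smooth submersion, whose fibers are locally the orbits.

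\begin{lem}\label{lem:fold}
Two germs of folds at $y$ differ by a unique germ of a change of charts.
\end{lem}

\begin{proof}
After a change of charts, both are represented by folds $\mu,\mu':\Omega\to B$, where $\Omega$ is a connected neighborhood of $y$. Near a nonsingular point, $\mu'$ is the composition of $\mu$ with a local diffeomorphism of $B$ over $X$. This is an isometry on the principal part, hence everywhere, so it is given by a unique $\gamma\in\Gamma$. The element $\gamma$ is locally constant. The nonsingular part of $\Omega$ is connected and dense by (\ref{eq:codim}), so $\mu'=\gamma\mu$ on $\Omega$ for one $\gamma$. Uniqueness holds because the image of any neighborhood of $y$ has interior points.
\end{proof}

By Lemma~\ref{lem:fold} the bundles $\mu^*\cF(B)$ glue to a principal $O(q)$-bundle $P\to M$. A point of $P$ is a triple $(y,\mu,u)$, taken up to changes of charts, where $\mu$ is a germ of a fold at $y$ and $u$ is an orthonormal coframe at $\mu(y)$. The group $G$ acts by $g(y,\mu,u)=(gy,\mu\circ g^{-1},u)$. Forgetting $y$ and $\mu$ gives a $G$-invariant and $O(q)$-equivariant map
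$$
\rho:P\to\cF.
$$
For polar actions, this construction is related to the Coxeter polar cover of Grove and Ziller \cite{GZ}.

To describe $P$ in a tube, let $\cF_0$ be the set of linear isometries from the Euclidean space $\fa$ to $\mR^q$. Write the metric of $B$ at $b$ as $\langle J_b\,\cdot,J_b\,\cdot\rangle$ with $J_b$ positive and symmetric. Then $(b,u)\mapsto uJ_b$ identifies $B\times\cF_0$ with $\cF(B)$, equivariantly for $O(q)$ and for the action $\gamma(b,u)=(\gamma b,u\gamma^{-1})$ of $\Gamma$. We obtain
\begin{equation}\label{eq:P}
P|_T=G\times_K(V_\epsilon\times\cF_0),\qquad\rho[g,v,u]=\Gamma\cdot(|v|,u),
\end{equation}
where $k(v,u)=(kv,u\chi(k)^{-1})$. Since $\chi$ has finite image, (\ref{eq:P}) is a flat structure as in Lemma~\ref{lem:lift}. Its parallel paths are the paths $[g_t,v_t,u]$ with $u$ constant.

Finally, $\rho$ is a quotient map. Over a tube it is the $G$-orbit map onto the space $((C\cap B)\times\cF_0)/\Gamma_C$, followed by a proper surjection onto $(B\times\cF_0)/\Gamma$.

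\section{Category for infinitesimally polar actions}\label{sec:cat}

We can now compare $M$ with $\cF$. The first half of the proof follows the strategy of \cite{HT}, with $\whF$ in the role of the blow-up. The second half gives the reverse inequality.

\begin{thm}\label{thm:main}
Let $G$ act properly and isometrically on a connected complete Riemannian manifold $M$, and suppose that $X=M/G$ is a Riemannian orbifold of dimension $q$, with orthonormal coframe bundle $\cF$. Then a deformation of an open subset of $X$ lifts to $M$ if and only if it lifts to $\cF$. In particular,
$$
\cat_G(M)=\cat_{O(q)}(\cF).
$$
\end{thm}

\begin{proof}
Let $h$ be a deformation of $O\subset X$, and put $U=\pi^{-1}(O)$.

Suppose first that $h$ lifts to an $O(q)$-homotopy $\Psi$ in $\cF$. Cover $X$ by images of tubes and apply Lemma~\ref{lem:lift} to $\whF\to\cF$, with $\Lambda=G\times O(q)$. We get a $\Lambda$-homotopy $\widehat\Psi$ of $\whF|_U$ with piecewise parallel tracks. For $x\in U$ choose $\phi\in\whF$ over $x$, and let $\Phi_t(x)$ be the foot point of $\widehat\Psi_t(\phi)$.

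The stabilizer of $\bar\phi$ in $O(q)$ fixes $\Psi_t(\bar\phi)$ for all $t$. By Proposition~\ref{prop:isotropy} below, $G_x$ therefore fixes $\Phi_t(x)$. Since $\phi$ is unique up to $G_x\times O(q)$, the point $\Phi_t(x)$ is well defined. The map $\Phi$ is continuous because $\whF|_U\to U$ is a proper surjection. It is a $G$-homotopy which covers $h$.

Suppose conversely that $h$ lifts to a $G$-homotopy $\Phi$. This preserves $M^H$ and its components, so it restricts to a $G_c$-homotopy in the core $M_c$ which still covers $h$. By Theorems~\ref{thm:core} and~\ref{thm:LT}, the action on the core is infinitesimally polar and has the same coframe bundle $\cF$. We may thus assume that the principal isotropy is trivial.

Lemma~\ref{lem:lift}, applied to $P\to M$, gives a $G\times O(q)$-homotopy $\widetilde\Phi$ of $P|_U$ which covers $\Phi$ and has piecewise parallel tracks. We claim that
\begin{equation}\label{eq:descent}
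\rho(p)=\rho(p')\quad\Longrightarrow\quad\rho\widetilde\Phi_t(p)=\rho\widetilde\Phi_t(p').
\end{equation}
The map $\rho\widetilde\Phi_t$ is $G$-invariant, so we may assume that $p$ and $p'$ lie over the same point $x$. In a tube centered at $x$ we have $p=[e,0,u]$ and $p'=[e,0,u\gamma_0\gamma_C]$, with $\gamma_0\in\Gamma^0$ and $\gamma_C\in\Gamma_C$. Translating $p'$ by $\gamma_C\in G_x$ removes the factor $\gamma_C$. As $\gamma_0$ is a product of the reflections $r_j$, it suffices by induction to treat
$$
p'=[e,0,ur_j]=a\,p,\qquad a=ur_ju^{-1}\in O(q).
$$
Then $\rho\widetilde\Phi_t(p')=a\,\rho\widetilde\Phi_t(p)$. The group $S_j\subset G_x$ fixes $\Phi_t(x)$ for all $t$, so by Proposition~\ref{prop:mirror} below, $a$ fixes $\rho\widetilde\Phi_t(p)$. This proves (\ref{eq:descent}).

Since $\rho$ is a quotient map, so is its product with $I$. Hence $\Psi_t\circ\rho=\rho\circ\widetilde\Phi_t$ defines an $O(q)$-homotopy $\Psi$ in $\cF$, and it covers $h$.
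\end{proof}

Two statements about piecewise parallel paths are still to be proved.

\begin{prop}\label{prop:isotropy}
Let $\phi_t$ be a piecewise parallel path in $\whF$ with foot points $x_t$. Suppose that the stabilizer $A\subset O(q)$ of $\bar\phi_0$ fixes every $\bar\phi_t$. Then $G_{x_0}\subset G_{x_t}$ for all $t$.
\end{prop}

\begin{proof}
Put $L=G_{x_0}$. Call $\phi\in\whF$ \emph{adapted} if $L$ fixes its foot point and the covectors $\langle\phi(\cdot),w\rangle$ for all $w\in(\mR^q)^A$. We express this condition in an arbitrary tube, for $\phi=[g,\beta]$ with $\bar\phi$ fixed by $A$.

Let $b$ be the foot point of $\beta$. For each $a\in A$ there is a unique $\gamma(a)\in\Gamma$ which fixes $b$ and satisfies $a\beta=\beta\gamma(a)$. Put $\ff=\fa^{\gamma(A)}$, so that $b\in\ff$. The forms $\langle\beta(\cdot),w\rangle$ with $w\in(\mR^q)^A$ are exactly the $\gamma(A)$-invariant linear forms on $\fa$. Since $\widetilde\beta$ vanishes on $\fa^\perp$, the restrictions to $V$ of the covectors $\langle\widetilde\beta(\cdot),w\rangle$ are exactly the forms $\langle\xi,\cdot\rangle$ with $\xi\in\ff$. These covectors annihilate $T_b(Gb)$, so they are determined by their restrictions to $V$. Moreover $G_b=K_b$ acts linearly on $V$. It follows that
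\begin{equation}\label{eq:adapted}
\phi\text{ is adapted}\iff g^{-1}Lg\subset K\text{ and }g^{-1}Lg\text{ fixes }\ff\text{ pointwise.}
\end{equation}

In a tube centered at $x_0$ we can write $\phi_0=[e,\beta]$ with $b=0$ and $\gamma(A)=\Gamma$. So $\phi_0$ is adapted by Lemma~\ref{lem:fix}. Along a parallel piece of the path, $g$ is constant. Each $\gamma(a)$ is constant too, as $\Gamma$ is finite and acts freely on $\cF(B)$. The right side of (\ref{eq:adapted}) therefore does not change along the piece. Hence every $\phi_t$ is adapted.
\end{proof}

\begin{prop}\label{prop:mirror}
Assume that the principal isotropy is trivial. Let $p_t$ be a piecewise parallel path in $P$ over $x_t$, and write $p_0=[e,0,u_0]$ in a tube centered at $x_0$. Let $S$ be the group of a wall of this tube, and $r$ the reflection in that wall. If $S$ fixes every $x_t$, then $a=u_0ru_0^{-1}$ fixes every $\rho(p_t)$.
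\end{prop}

\begin{proof}
Let $Z\subset P$ consist of the triples $(y,\mu,u)$ with the following properties: $(G_y)^0=S$; the image of the germ $\mu$ is one side of a hypersurface through $\mu(y)$; and $u$ maps the tangent space of this hypersurface to the fixed hyperplane of $a$. This definition does not refer to a tube. In the coordinates (\ref{eq:P}) of any tube, $[g,v,u]\in Z$ means that $|v|$ lies on exactly one wall $C_j$, that $g^{-1}Sg=(K_v)^0$, and that $a=ur_ju^{-1}$. Here we use that $J_{|v|}$ commutes with $r_j$.

We claim that $[g,v,u]$ lies in the closure $\overline Z$ if and only if, for some $j$,
\begin{equation}\label{eq:Z}
g^{-1}Sg\text{ fixes }v,\qquad g^{-1}Sg\text{ is conjugate to }S_j\text{ in }K^0,\qquad a=ur_ju^{-1}.
\end{equation}
These conditions hold on $Z$, and they pass to limits because $K^0$ is compact. Conversely, assume (\ref{eq:Z}) and put $S'=g^{-1}Sg$. The vectors $v'\in V^{S'}$ with $\dim K_{v'}=\dim S'$ form a nonempty Zariski open subset of $V^{S'}$, so they accumulate at $v$. For such $v'$ we have $(K_{v'})^0=S'$. The Wall Lemma gives $|v'|\in C_j$, and $|v'|$ lies on no other wall by the dimension of its isotropy group. So $[g,v',u]\in Z$, which proves the claim.

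By (\ref{eq:Z}) we have $p_0\in\overline Z$. Consider a parallel piece $[g_t,v_t,u]$ of the path which starts in $\overline Z$. The connected groups $g_t^{-1}Sg_t$ fix $v_t$, so they form a continuous family of subgroups of $K^0$. A subgroup sufficiently close to a given closed subgroup of a compact Lie group is conjugate into it \cite[II.5.6]{bredon}. The members of our family have equal dimension and are connected, so they are all conjugate in $K^0$. Thus (\ref{eq:Z}) persists along the piece, and the whole path lies in $\overline Z$.

Finally, if (\ref{eq:Z}) holds, then $r_j$ fixes $|v|$ by the Wall Lemma, and so
$$
a\,\rho[g,v,u]=\Gamma\cdot(|v|,ur_j)=\Gamma\cdot(|v|,u)=\rho[g,v,u].\qedhere
$$
\end{proof}

Since $\cF$ depends only on the metric space $X$, Theorem~\ref{thm:main} has the following consequence.

\begin{cor}\label{cor:metric}
Proper infinitesimally polar actions with isometric orbit spaces have the same liftable deformations, and hence the same equivariant category. In particular, their category is invariant under orbit equivalence.
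\end{cor}

The action of a generalized Weyl group on a section is infinitesimally polar, since its isotropy groups are finite. Applying Corollary~\ref{cor:metric} to the isometry $\Sigma/W\to M/G$ gives the sharp form of (\ref{eq:HT}).

\begin{thm}\label{thm:polar}
Let $G$ act properly and polarly on $M$, with section $i:\Sigma\to M$ and generalized Weyl group $W$. An invariant open set $U\subset M$ is $G$-categorical if and only if $i^{-1}(U)$ is $W$-categorical. Consequently
$$
\cat_G(M)=\cat_W(\Sigma).
$$
\end{thm}

\section{Examples and applications}\label{sec:examples}

We first use the new inequality to obtain lower bounds, and then show that the hypotheses of Corollary~\ref{cor:metric} and Theorem~\ref{thm:polar} cannot be dropped.

\subsection{Lower bounds for polar actions}
Recall that a polar action is \emph{hyperpolar} if its sections are flat.

\begin{cor}
A proper polar action satisfies $\cat_G(M)\geq\cat(\Sigma)$. If it is hyperpolar of cohomogeneity $q$ and $M/G$ is compact, then $\cat_G(M)\geq q+1$.
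\end{cor}

\begin{proof}
A $W$-categorical set deforms into a discrete subset of the connected manifold $\Sigma$, and hence to a point. So $\cat_W(\Sigma)\geq\cat(\Sigma)$. In the hyperpolar case, Bieberbach's theorem shows that $M/G$ is the quotient of a flat torus $\mT^q$ by a finite group $\Delta$ of isometries. Corollary~\ref{cor:metric} gives $\cat_G(M)=\cat_\Delta(\mT^q)\geq\cat(\mT^q)=q+1$.
\end{proof}

The second bound is attained for every $q$ by the conjugation action of $SU(q+1)$, whose category is $q+1$ by \cite{HT}.

\subsection{An action of copolarity one}
A $k$-\emph{section} \cite{GOT} is a connected, complete, totally geodesic submanifold $\Sigma$ meeting all orbits, with two further properties. At each principal point $y\in\Sigma$, the space $T_y\Sigma$ contains the normal space of $Gy$ with codimension $k$; and $gy\in\Sigma$ implies $g\Sigma=\Sigma$. The least possible $k$ is the \emph{copolarity}, which is zero for polar actions. With $W=N_G(\Sigma)/Z_G(\Sigma)$, the spaces $\Sigma/W$ and $M/G$ are again isometric \cite[Theorem 3.1]{magata}.

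\begin{thm}\label{thm:counter}
There is a closed connected Riemannian $8$-manifold $M$ with an isometric action of $O(3)$ such that $SO(3)$ has the same orbits as $O(3)$, the action of $SO(3)$ has a $1$-section $\Sigma$ with $W\cong O(2)$, and
$$
\cat_{SO(3)}(M)=4,\qquad\cat_{O(3)}(M)\geq\cat_W(\Sigma)\geq5.
$$
\end{thm}

The source of the example is the Stiefel manifold $Y_n$ of orthonormal pairs $(a,b)$ in $\mR\oplus\mR^n$, with $O(n)$ acting on the second summand. For $n=3$, identify $\mR\oplus\mR^3$ with $\mH$. Then
$$
\omega:Y_3\to\mS^2\subset\mR^3,\qquad\omega(a,b)=\bar ab,
$$
is $SO(3)$-equivariant. For $n=2$ there is no analogous map. Indeed $Y_2\cong SO(3)$ is a principal $SO(2)$-bundle over $\mS^2$ with nonzero rational Euler class.

\begin{proof}
\emph{Construction.} Let $O(3)$ act on the product of unit spheres
$$
M'=\mS(\mR^3\oplus\mR)\times\mS(\mR^3\oplus\mR^2\oplus\mR),
$$
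with points $((u,s),(v,w,t))$, through the vectors $u,v\in\mR^3$. The fixed set of $SO(3)$ consists of the two $2$-spheres $R_\pm=\{s=\pm1,\ v=0\}$. The invariant function $f=(2+s)t$ has four critical points, given by $s=\pm1$ and $t=\pm1$. Those on $R_+$ have the values $\pm3$, and those on $R_-$ have the values $\pm1$.

Choose a point of $R_+\cap f^{-1}(0)$. Its gradient line stays in $R_+$ and runs from level $-3$ to level $3$. Let $E\cong\mR\oplus\mR^3\oplus\mR^3$ be a small invariant open ball about this point in $f^{-1}(0)$. The flow of $\nabla f/|\nabla f|^2$ gives an equivariant embedding $E\times[-2,2]\subset M'$ on which $f$ is the second coordinate. Its image misses the flow-invariant sets $\{s=-1\}$ and $\{t=\pm1\}$.

Writing $z=a+ib$ exhibits $Y_3$ as the regular zero set of the invariant function $\sum z_j^2$ on the sphere of radius $\sqrt2$ in $\mC\oplus\mC^3$. So $Y_3$ has an invariant neighborhood $Y_3\times D^2$ in this sphere, with trivial action on $D^2$. Stereographic projection from a fixed point embeds this neighborhood equivariantly in $E$.

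Let $Q$ be the connected sum of $D^2\times[-2,2]$ with $\mT^3$, so that $Q/\partial Q\cong\mT^3$. It carries a Morse function which is the second coordinate near $\partial Q$ and has only the critical values $\pm1$. To obtain one, take a Morse function on $\mT^3$ with one minimum below $-2$, one maximum above $2$, and all other critical points on the levels $\pm1$. Then keep the part between the levels $\pm2$, and remove a thin flow tube joining these levels.

Define $M$ by replacing $Y_3\times D^2\times[-2,2]\subset M'$ with $Y_3\times Q$, where $O(3)$ acts trivially on $Q$. Give $M$ an $O(3)$-invariant metric. The fixed set is still $R=R_+\cup R_-$. The Morse function on $Q$ extends $f$ to an invariant function on $M$, again denoted by $f$.

Every point of $M$ is described by two vectors of $\mR^3$ together with invariant coordinates. It is therefore fixed by a reflection, and so $SO(3)$ and $O(3)$ have the same orbits. Let $\Sigma$ be the fixed set of $\operatorname{diag}(1,1,-1)$. It is given by the same construction with $\mR^2$ in place of $\mR^3$, and is a closed, connected, orientable, totally geodesic $6$-manifold. Each orbit meets $\Sigma$ in exactly one $O(2)$-orbit.

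The principal points are those whose two vectors are independent. At such a point of $\Sigma$ the reflection lies in the principal isotropy group of $O(3)$, so it acts trivially on the $5$-dimensional normal space of the orbit. A rotation which moves the point into $\Sigma$ preserves the plane $\mR^2$. Hence $\Sigma$ is a $1$-section with $W=S(O(2)\times O(1))\cong O(2)$. Restricting homotopies to $\Sigma$ gives $\cat_{O(3)}(M)\geq\cat_{O(2)}(\Sigma)$.

\smallskip
\emph{The category for $SO(3)$.} A categorical set which meets $R_+$ or $R_-$ is deformed to a point of that sphere, and its intersection with the sphere contracts within the sphere. So no such set meets both spheres, and each sphere needs at least two sets. This gives $\cat_{SO(3)}(M)\geq4$.

The function $f$ has the four critical values $\pm3,\pm1$. The critical set on each of the levels $\pm3$ is one fixed point. On the level $\pm1$ it consists of the fixed point $m_\pm=((0,-1),(0,0,\pm1))$ and finitely many submanifolds $Y_3\times\{c\}$ with $c\in Q$. Each of these deforms equivariantly to $m_\pm$, as follows. Move $c$ within $Q$ to the face $D^2\times\{2\}$. Contract $E\times\{2\}$ linearly to its center, and move the center within $R_+$ to $((0,1),(0,0,\pm1))$. Finally use the homotopy
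$$
(y,\theta)\longmapsto\big((\sin\theta\cdot\omega(y),\cos\theta),(0,0,\pm1)\big),\qquad y\in Y_3,\quad0\leq\theta\leq\pi,
$$
which avoids the modified region.

A tubular neighborhood of the critical set on each level is therefore $SO(3)$-categorical. We conclude by the usual Lusternik-Schnirelmann argument. For a critical value $\lambda$ and small $\delta$, the gradient flow pushes $\{f\leq\lambda+\delta\}$, minus a smaller neighborhood of the critical set, into $\{f<\lambda-\delta\}$. So each critical value costs at most one categorical set, and $\cat_{SO(3)}(M)\leq4$.

\smallskip
\emph{The category for $O(2)$.} Write $H^*_{SO(2)}$ for rational Borel cohomology. We compute it by \v{C}ech cohomology on a compact approximation of the Borel construction, so that excision and relative products are available for compact invariant subsets. Let $e\in H^2_{SO(2)}(\mathrm{pt})$ be the Euler class of $\mR^2$.

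Projecting $Y_2\times Q$ to $Q/\partial Q$ and collapsing its complement gives an $O(2)$-invariant map $\kappa:(\Sigma,R)\to(\mT^3,*)$. Let $\xi_1,\xi_2,\xi_3\in H^1_{SO(2)}(\Sigma,R)$ be the pull-backs of a basis of $H^1(\mT^3,*)$.

Next choose a map $Q\to D^2\times[-2,2]$ which is the identity on the boundary. It induces an equivariant map $\Sigma\to M'$, and projecting to the first factor gives an equivariant map $\psi:\Sigma\to\mS(\mR^2\oplus\mR)$. Let $\eta\in H^2_{SO(2)}(\Sigma)$ be the pull-back under $\psi$ of the equivariant Thom class of the pole $s=1$. The Thom class vanishes at the pole $s=-1$ and equals $e$ on the complement of that pole. Hence $\eta$ vanishes on $R_-$, and it restricts to $e$ on $Y_2\times Q$.

We claim that
\begin{equation}\label{eq:product}
\xi_1\xi_2\xi_3\,\eta\neq0\quad\text{in }H^5_{SO(2)}(\Sigma,R).
\end{equation}
The group $SO(2)$ acts freely on $\Sigma\setminus R$, so this group is the top compactly supported cohomology of the connected oriented $5$-manifold $(\Sigma\setminus R)/SO(2)$. The product is the extension by zero of a class on the open subset $(Y_2/SO(2))\times\operatorname{int}Q$. That class is the product of the Euler class of $Y_2\to\mS^2$ with a generator of $H^3(Q,\partial Q)$, so it is nonzero. Extension by zero is an isomorphism in the top degree, and (\ref{eq:product}) follows.

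Suppose now that four $O(2)$-categorical sets cover $\Sigma$. Shrink them to compact invariant sets $A_1,\ldots,A_4$ which still cover, numbered so that $A_4$ meets $R_-$. Then $A_4$ is deformed to a point of $R_-$, so $\eta$ comes from $H^2_{SO(2)}(\Sigma,A_4)$.

For $i\leq3$, the homotopy of $A_i$ keeps $A_i\cap R$ in $R$. Its composition with $\kappa$ is an invariant homotopy of maps $(A_i,A_i\cap R)\to(\mT^3,*)$ ending in a constant map. So $\xi_i$ vanishes in $H^1_{SO(2)}(A_i,A_i\cap R)=H^1_{SO(2)}(A_i\cup R,R)$, and therefore comes from $H^1_{SO(2)}(\Sigma,A_i\cup R)$. The product in (\ref{eq:product}) then comes from $H^5_{SO(2)}(\Sigma,\Sigma)=0$. This contradiction proves $\cat_{O(2)}(\Sigma)\geq5$.
\end{proof}

\begin{rem}
By Corollary~\ref{cor:metric} this action is not infinitesimally polar, so its copolarity is exactly one. The equality $\cat_G(M)=\cat_W(\Sigma)$ thus holds for $k$-sections when $k=0$, and can fail when $k=1$. The example is consistent with the inequality (\ref{eq:HT}). We do not know whether that inequality holds for all $k$-sections of actions that are not infinitesimally polar.
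\end{rem}

\begin{thebibliography}{99}

\bibitem{AC} A.~Angel and H.~Colman, \emph{$G$-category versus orbifold category}, arXiv:2208.12882.

\bibitem{ACGO} A.~Angel, H.~Colman, M.~Grant and J.~Oprea, \emph{Morita invariance of equivariant Lusternik-Schnirelmann category and invariant topological complexity}, arXiv:1908.04949.

\bibitem{ayala} R.~Ayala, F.~F.~Lasheras and A.~Quintero, \emph{The equivariant category of proper $G$-spaces}, Rocky Mountain J. Math. \textbf{31} (2001), 1111--1132.

\bibitem{bredon} G.~Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem{dadok} J.~Dadok, \emph{Polar coordinates induced by actions of compact Lie groups}, Trans. Amer. Math. Soc. \textbf{288} (1985), 125--137.

\bibitem{GL} C.~Gorodski and A.~Lytchak, \emph{Isometric actions on spheres with an orbifold quotient}, Math. Ann. \textbf{365} (2016); arXiv:1407.5863.

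\bibitem{GOT} C.~Gorodski, C.~Olmos and R.~Tojeiro, \emph{Copolarity of isometric actions}, Trans. Amer. Math. Soc. \textbf{356} (2004); arXiv:math/0208105.

\bibitem{GS} K.~Grove and C.~Searle, \emph{Global $G$-manifold reductions and resolutions}, Ann. Global Anal. Geom. \textbf{18} (2000), 437--446.

\bibitem{GZ} K.~Grove and W.~Ziller, \emph{Polar manifolds and actions}, J. Fixed Point Theory Appl. \textbf{11} (2012); arXiv:1208.0976.

\bibitem{HT} S.~Hurder and D.~T\"oben, \emph{The equivariant LS-category of polar actions}, Topology Appl. \textbf{156} (2009); arXiv:0704.3513.

\bibitem{lange} C.~Lange, \emph{Orbifolds from a metric viewpoint}, Geom. Dedicata \textbf{209} (2020); arXiv:1801.03472.

\bibitem{lytchak} A.~Lytchak, \emph{Geometric resolution of singular Riemannian foliations}, Geom. Dedicata \textbf{149} (2010), 379--395.

\bibitem{LT} A.~Lytchak and G.~Thorbergsson, \emph{Curvature explosion in quotients and applications}, J. Differential Geom. \textbf{85} (2010); arXiv:0709.2607.

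\bibitem{magata} F.~Magata, \emph{Reductions, resolutions and the copolarity of isometric group actions}, arXiv:0908.0183.

\bibitem{marzantowicz} W.~Marzantowicz, \emph{A $G$-Lusternik-Schnirelman category of space with an action of a compact Lie group}, Topology \textbf{28} (1989), 403--412.

\bibitem{PT} R.~Palais and C.-L.~Terng, \emph{Critical point theory and submanifold geometry}, Lecture Notes in Math. 1353, Springer, 1988.

\end{thebibliography}

\end{document}
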